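\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{take-away}{Take Away}
\newcommand{\OPT}{\mathrm{RMVUP}}

\title{A Direct Proof of the Revenue Guarantee of First-Price Pacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autobidding platforms sell divisible goods to buyers with budgets and linear valuations. Caragiannis, Ipsen and Skoulakis proved that a First-Price Pacing Equilibrium (FPPE) earns at least half as much as the best seller who may quote each buyer a different price. We prove this theorem with one observation and one chain of inequalities, starting from the definition of FPPE. The proof uses no liquid welfare, no utility maximization and no duality.

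Only three of the six conditions defining an FPPE are needed, and these three survive when buyers arrive over time. As a result, online FPPE is $1/2$-competitive. This improves their bound of $1/4$, confirms their conjecture, and is optimal for fixed unit prices.
\end{abstract}

\section{Introduction}

An advertiser on an autobidding platform declares a budget and a value for each keyword, and leaves the bidding to the platform. To keep spending within the budget, the platform scales all of the advertiser's values by a common \emph{pacing multiplier}.

\smallskip
\noindent\textbf{From Pacing to Prices.}
When keywords are sold by first-price auctions, the stable outcome of this process is the \emph{First-Price Pacing Equilibrium} (FPPE) \citep{Borgs,Conitzer}. It sells each good at a single unit price. A seller who could tailor prices to buyers might earn more, which raises the question:
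\begin{center}
\emph{How much additional revenue can buyer-specific prices extract, and from whom?}
\end{center}
The main theorem of \citet[Theorem~3]{CIS} states that such prices can at most double the revenue.

\subsection{Our Contributions and Results}

We give a simpler proof of this theorem. Its idea can be seen with two buyers.

\begin{example}[Who pays the additional revenue]\label{ex}
Two buyers with budget $\$1$ each value a single good at $\$10$ and $\$1$. An FPPE gives them multipliers $0.1$ and $1$ and sells the good to buyer~1 for $\$1$. With buyer-specific prices, the seller can sell $10\%$ to buyer~1 for $\$1$ and $90\%$ to buyer~2 for $\$0.90$. The whole gain comes from buyer~2, who is not paced and who pays no more than the FPPE price per unit.
\end{example}

\begin{take-away}
Only a buyer with money left can pay more than in the FPPE. Such a buyer is not paced, so she values no good above its FPPE price. The additional revenue is therefore at most the sum of the prices, which is the FPPE revenue.
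\end{take-away}

The proof of \citet{CIS} goes through \emph{liquid welfare}, the sum of the buyers' values with each value capped at the budget. It has three stages.
\begin{enumerate}
\item It normalizes a liquid-welfare-optimal allocation, partitions the buyers, and compares bundles in two cases, using the theorem of \citet{Conitzer} that FPPE bundles maximize utility.
\item It bounds the resulting price terms, obtaining a factor $2$ for liquid welfare.
\item It partitions the buyers again to show that the liquid welfare of an FPPE equals its revenue.
\end{enumerate}
We bound the \emph{difference} of the two revenues directly, and none of these stages is needed. Our proof has no lemma and invokes no earlier result. It never considers the value a buyer obtains in the FPPE. It uses six conditions once each, and none of them can be dropped (Remark~\ref{r:needed}).

\smallskip
\noindent\textbf{Extension to the Online Case.}
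\citet[Theorem~6]{CIS} also show that recomputing an FPPE in each round is $1/4$-competitive. Their analysis uses several auxiliary equilibria and the monotonicity of FPPE in the budgets, and they conjecture that the true ratio is $1/2$. Our offline theorem assumes so little that it applies to this algorithm as it stands.

\begin{take-away}
Online FPPE is $1/2$-competitive, and no algorithm with fixed unit prices has a better ratio.
\end{take-away}

\subsection{Related Work}

Besides \citet{CIS}, two papers are closest to ours. \citet{LSW} obtain a tight $1/2$-approximation of the optimal revenue for a market-clearing mechanism with budget and return-on-spend constraints, which they define through an extended Eisenberg--Gale program. \citet{AK} show that pacing equilibria of all bid-maximizing pay-your-bid mechanisms attain half of the optimal liquid welfare; combined with stage~3 above, this also yields the revenue theorem. We compare with the statements of these two results only. We have not examined their proofs, which may contain a computation close to ours.

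The principle of charging a loss to prices is not ours. It underlies the factor $2$ for greedy allocation \citep{LLN,MSVV} and for liquid welfare \citep{DP,ABM,FLS}; see \citet{LPSZ} for a discussion. In its usual form, it separates the buyers who exhaust their budgets from the rest and pays for each class with its own copy of the algorithm's objective. We subtract the FPPE payments first and weight by the multipliers, which leaves a single sum to bound. The same weights appear in the dual of the budgeted allocation LP used by \citet{BJN}, for which $(1-\alpha_i,p_j)$ is a feasible solution. Our contribution is this reduced form of the argument, its weak hypotheses, and the online consequence.

\section{Preliminaries and Paper Organization}\label{s:prelim}

There are $n$ buyers and $m$ divisible goods, each in unit supply. Buyer $i$ has budget $B_i\ge0$ and value $v_{ij}\ge0$ per unit of good $j$. The benchmark, \emph{Revenue Maximization with Variable Unit Prices}, chooses quantities $y_{ij}\ge0$ and payments $o_{ij}\ge0$. Writing $o_i:=\sum_j o_{ij}$, its value is
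\begin{align*}
\OPT:=\max\quad & \textstyle\sum_i o_i\\
\text{s.t.}\quad & \textstyle\sum_i y_{ij}\le 1 &&\forall j &&\text{(supply)}\\
& o_i\le B_i &&\forall i &&\text{(budget)}\\
& o_{ij}\le v_{ij}\,y_{ij} &&\forall i,j &&\text{(individual rationality, IR).}
\end{align*}
A feasible solution has \emph{fixed unit prices} if $o_{ij}=p_j\,y_{ij}$ for all $i,j$ and some prices $p_j\ge0$.

\subsection{First-Price Pacing Equilibrium}

An \emph{outcome} $(\mathbf x,\mathbf p,\boldsymbol\alpha)$ consists of quantities $x_{ij}\ge0$, prices $p_j\ge0$ and multipliers $\alpha_i\in[0,1]$. Buyer $i$ pays $b_i:=\sum_j p_jx_{ij}$, and the revenue is $R:=\sum_i b_i$. The outcome is an \emph{FPPE} if, for all $i$ and $j$:
\begin{enumerate}
\item[(1)] $\sum_k x_{kj}\le1$.
\item[(2)] $b_i\le B_i$.
\item[(3)] $x_{ij}>0$ implies $p_j=\alpha_iv_{ij}$.
\item[(4)] $p_j=\max_k\alpha_kv_{kj}$.
\item[(5)] $p_j>0$ implies $\sum_k x_{kj}=1$.
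\item[(6)] $b_i<B_i$ implies $\alpha_i=1$.
\end{enumerate}
We use Property~(4) only through its consequence
\begin{enumerate}
\item[(4$'$)] $\alpha_iv_{ij}\le p_j$.
\end{enumerate}

\subsection{Results and Paper Organization}

Section~\ref{s:revenue} proves the revenue guarantee, and Section~\ref{s:online} applies it to online arrivals. Appendix~\ref{app} shows that the constant cannot be improved.

\section{Revenue Guarantee of First-Price Pacing Equilibrium}\label{s:revenue}

\begin{theorem}\label{t:main}
Every FPPE has revenue $R\ge\frac12\cdot\OPT$. The same holds for every outcome satisfying Properties (4$'$), (5) and (6).
\end{theorem}

The first sentence is the main theorem of \citet{CIS}. They also show that the constant is optimal, in the following sense.

\begin{theorem}[\citealp{CIS}]\label{t:tight}
For every $\varepsilon\in(0,1)$ there is a market with $\OPT\ge2-\varepsilon$ in which fixed unit prices earn at most $1$.
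\end{theorem}

For completeness, Appendix~\ref{app} proves Theorem~\ref{t:tight}. We now prove Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(\mathbf y,\mathbf o)$ attain $\OPT$. Every buyer satisfies $o_i-b_i\le\alpha_io_i$: if the left side is positive, then $b_i<o_i\le B_i$, so $\alpha_i=1$ by (6). Hence
\[
\OPT-R
\;\le\;\sum_i\alpha_io_i
\;\overset{\text{IR}}{\le}\;\sum_{i,j}\alpha_iv_{ij}\,y_{ij}
\;\overset{(4')}{\le}\;\sum_{i,j}p_j\,y_{ij}
\;\overset{\text{supply}}{\le}\;\sum_jp_j
\;\overset{(5)}{=}\;\sum_{i,j}p_j\,x_{ij}
\;=\;R.\qedhere
\]
\end{proof}

\begin{remark}\label{r:needed}
The proof uses the three benchmark constraints and Properties (4$'$), (5), (6) once each. Without any one of them, no constant guarantee holds, even for a single good.

For the properties, take one buyer with value and budget $1$, so that $\OPT=1$, and allocate nothing, so that $R=0$. Among (1)--(6), the choices $(\alpha,p)=(1,0)$, $(1,1)$, $(0,0)$ violate only (4), only (5) and only (6), respectively.

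For the constraints, let $K\ge2$ be an integer. Take one buyer with value $K$ and budget $1$; or one buyer with value $1$ and budget $K$; or $K$ buyers with value and budget $1$. An FPPE earns at most $1$ in each market. The benchmark earns $K$ once the budget, IR or supply constraint, respectively, is removed.
\end{remark}

\section{First-Price Pacing Equilibrium with Online Arrivals}\label{s:online}

We recall the online model of \citet{CIS}. Each round $t=1,\dots,T$ brings a fresh unit of every good, which can be sold only in that round. Buyer $i$ becomes known in round $s_i$, is \emph{active} in rounds $s_i,\dots,t_i$, and has one budget $B_i$ for all of them. The \emph{offline market} has one good for each pair $(j,t)$, which buyer $i$ values at $v_{ij}$ if she is active in round $t$ and at $0$ otherwise. An algorithm is \emph{$c$-competitive} if it always earns at least $c$ times the $\OPT$ of the offline market.

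In round $t$, \emph{online FPPE} sells according to an FPPE $(\mathbf x^t,\mathbf p^t,\boldsymbol\alpha^t)$ of the active buyers with their remaining budgets\footnote{An FPPE exists in every market with positive budgets \citep{Conitzer}. A buyer with no budget left can be given multiplier $0$ and no goods. Inactive buyers receive nothing, and prices are $0$ when nobody is active. Existence is needed only for the algorithm to be well defined.}
\[
B_i^t:=B_i-\sum_{\tau<t}b_i^\tau,\qquad\text{where } b_i^\tau:=\sum_jp_j^\tau x_{ij}^\tau .
\]

\begin{theorem}\label{t:online}
Online FPPE is $1/2$-competitive. No algorithm with fixed unit prices in each round is $c$-competitive for any $c>1/2$.
\end{theorem}

\begin{proof}
Consider the outcome of the offline market with quantities $x_{ij}^t$, prices $p_j^t$ and multipliers
\[
\alpha_i:=\min_{s_i\le t\le t_i}\alpha_i^t .
\]
Its revenue is that of the algorithm. We check the three hypotheses of Theorem~\ref{t:main}.
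\begin{enumerate}
\item[(4$'$)] If $i$ is active in round $t$, then $\alpha_iv_{ij}\le\alpha_i^tv_{ij}\le p_j^t$. Otherwise she values $(j,t)$ at $0\le p_j^t$.
\item[(5)] If $p_j^t>0$, then the FPPE of round $t$ sells all of $(j,t)$.
\item[(6)] If $\sum_tb_i^t<B_i$, then $b_i^t<B_i^t$ in every round in which $i$ is active. So $\alpha_i^t=1$ in all these rounds, and $\alpha_i=1$.
\end{enumerate}
Theorem~\ref{t:main} now gives the first claim. The second follows from Theorem~\ref{t:tight} with $T=1$.
\end{proof}

\section{Conclusion}

The revenue guarantee of FPPE rests on three facts: prices are at least the paced bids, goods with a positive price sell out, and buyers with money left are not paced. These facts also hold across the rounds of online FPPE, so one chain of inequalities gives the optimal constant $1/2$ both offline and online.

Our optimality statements concern the benchmark with variable unit prices. They do not address the question of \citet{CIS} of whether the best revenue under \emph{fixed} unit prices can be approximated in polynomial time with a ratio above $1/2$.

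\begin{thebibliography}{12}

\bibitem[Afiouni and Kroer(2026)]{AK}
S.~Afiouni and C.~Kroer.
Pacing equilibria in abstract mechanisms.
arXiv:2609.27285, 2026.

\bibitem[Aggarwal et~al.(2019)]{ABM}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta.
Autobidding with constraints.
In \emph{WINE}, 2019.

\bibitem[Borgs et~al.(2007)]{Borgs}
C.~Borgs, J.~Chayes, N.~Immorlica, K.~Jain, O.~Etesami, and M.~Mahdian.
Dynamics of bid optimization in online advertisement auctions.
In \emph{WWW}, 2007.

\bibitem[Buchbinder et~al.(2007)]{BJN}
N.~Buchbinder, K.~Jain, and J.~Naor.
Online primal-dual algorithms for maximizing ad-auctions revenue.
In \emph{ESA}, 2007.

\bibitem[Caragiannis et~al.(2026)]{CIS}
I.~Caragiannis, A.~B. Ipsen, and S.~Skoulakis.
Revenue guarantees in autobidding platforms.
arXiv:2602.14815, 2026.

\bibitem[Conitzer et~al.(2022)]{Conitzer}
V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~E. Stier-Moses, E.~Sodomka, and C.~A. Wilkens.
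Pacing equilibrium in first price auction markets.
\emph{Management Science}, 68(12), 2022. arXiv:1811.07166.

\bibitem[Dobzinski and Paes~Leme(2014)]{DP}
S.~Dobzinski and R.~Paes~Leme.
Efficiency guarantees in auctions with budgets.
In \emph{ICALP}, 2014.

\bibitem[Feng et~al.(2024)]{FLS}
Y.~Feng, B.~Lucier, and A.~Slivkins.
Strategic budget selection in a competitive autobidding world.
In \emph{STOC}, 2024. arXiv:2307.07374.

\bibitem[Lehmann et~al.(2006)]{LLN}
B.~Lehmann, D.~Lehmann, and N.~Nisan.
Combinatorial auctions with decreasing marginal utilities.
\emph{Games and Economic Behavior}, 55(2), 2006.

\bibitem[Liu et~al.(2026)]{LSW}
X.~Liu, W.~Shen, and Z.~Wang.
Mechanism design via market clearing-prices for value maximizers under budget and RoS constraints.
arXiv:2602.19085, 2026.

\bibitem[Lucier et~al.(2024)]{LPSZ}
B.~Lucier, S.~Pattathil, A.~Slivkins, and M.~Zhang.
Autobidders with budget and ROI constraints: Efficiency, regret, and pacing dynamics.
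In \emph{COLT}, 2024. arXiv:2301.13306.

\bibitem[Mehta et~al.(2007)]{MSVV}
A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani.
AdWords and generalized online matching.
\emph{Journal of the ACM}, 54(5), 2007.

\end{thebibliography}

\appendix
\section{Omitted Proof of Section~\ref{s:revenue}}\label{app}

The market below extends Example~\ref{ex}. It is essentially the two-buyer example that \citet{LPSZ} use for liquid welfare.

\begin{proof}[Proof of Theorem~\ref{t:tight}]
Take one good and two buyers with $B_1=B_2=1$, $v_{11}=1/\varepsilon$ and $v_{21}=1$. It is feasible to sell a fraction $\varepsilon$ to buyer~1 for $1$ and the rest to buyer~2 for $1-\varepsilon$. Hence $\OPT\ge2-\varepsilon$.

A fixed unit price $p\le1$ earns at most $1$, since there is only one unit to sell. At a price $p>1$, individual rationality excludes buyer~2, so the revenue is at most $B_1=1$.
\end{proof}

\end{document}
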